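# Holography of Higher Codimension Submanifolds via the Gauss Lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blitz and Šilhan proved that a Riemannian submanifold with a parallelized normal bundle has a formally unique defining map whose Gram matrix expands in generalized window tensors. We give a short proof. The infinitely many symmetry conditions amount to the single equation $G_{\alpha\beta}s_\beta=s_\alpha$, which the normal Fermi coordinates solve exactly. The same observation reduces their second order conformal construction to a linear equation for one $k\times k$ matrix. This recovers the conformal obstruction, with two constant factors corrected.

*Key words:* Riemannian geometry; conformal geometry; defining maps; Fermi coordinates

*2020 Mathematics Subject Classification:* 53B25; 53A55; 53C18

## 1 Introduction

Coordinates built from geodesics are among the oldest sources of local Riemannian invariants. Normal coordinates at a point are characterized by the equation $g_{ab}x^b=\delta_{ab}x^b$, which forces the Taylor coefficients of the metric to have the symmetries of two-row Young diagrams; see Epstein [5]. Near a submanifold, the corresponding role is played by Fermi coordinates, treated at length by Gray [10]. Graham and Kuo [9] recently characterized a version of these coordinates by equations of the same kind, and used it to describe natural submanifold tensors.

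The *holographic* approach to an embedding, developed for conformal hypersurfaces by Gover and Waldron [7], instead reads invariants from the jets of a distinguished defining function. Blitz and Šilhan [3] carried this approach to codimension $k$. There one has $k$ defining functions $s_\alpha$, and their Gram matrix $G_{\alpha\beta}=g(\nabla s_\alpha,\nabla s_\beta)$ cannot in general be made the identity. Their central result [3, Theorem 3.1] says that, once a normal frame is chosen, exactly one formal defining map has a Gram matrix whose coefficients are generalized window tensors. Their proof, the only one we know of, makes an infinite sequence of corrections starting from a non-canonical choice, and then shows that the choice is immaterial. Whether the resulting map is generated by geodesics is left open in [3, Remark 3.3].

The purpose of this article is to show that no corrections are needed: the map consists of the normal Fermi coordinates, and the window symmetries are the Taylor expansion of the Gauss lemma. This gives a smooth solution and a closed formula for every coefficient. The ingredients are classical, and the link between the Gauss lemma and Young symmetry is the one found in [5]. Our contribution is to apply it to the problem of [3]. For uniqueness we examine the lowest order difference of two solutions, as is done in [3], and dispose of it with Euler's identity. No result of [3] is used in any proof.

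Section 2 contains three short lemmas. In Section 3 we deduce the theorem of Blitz and Šilhan, which is Theorem 3.1 below, and compute the first obstruction. Section 4 treats its conformal counterpart [3, Theorem 6.2] without tractor calculus or projection operators. The outcome is Theorem 4.2, and its differences from the printed statement are explained in Remarks 4.3 and 4.4. In that section we borrow the use of minimal scales from [4], and the use of Fermi expansions from work on the singular Yamabe problem [8, 11]. Section 5 records an application to the symmetric extension problem.

### 1.1 Notations and conventions

Our conventions agree with [3]. Let $\Lambda^{d-k}$ be a smooth embedded submanifold of a Riemannian manifold $(M^d,g)$, with $d\ge3$ and $0<k<d$. All constructions take place near $\Lambda$. Latin indices are abstract. Greek indices run from $1$ to $k$ and are summed when repeated. Round brackets denote symmetrization with weight one, and $\circ$ denotes the trace-free part. Curvatures are fixed by

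$$
[\nabla_a,\nabla_b]v^c=R_{ab}{}^c{}_d v^d,\qquad \mathrm{Ric}_{ab}=R_{ca}{}^c{}_b=(d-2)P_{ab}+Jg_{ab},\qquad J=P^a{}_a,
$$

$$
W_{abcd}=R_{abcd}-g_{ac}P_{bd}+g_{bc}P_{ad}+g_{ad}P_{bc}-g_{bd}P_{ac}.
$$

A *parallelization* is an orthonormal frame $\{n_\alpha\}$ of the normal bundle. A Greek index on a curvature tensor indicates contraction with this frame. The second fundamental form $\mathrm{II}$ and the normal fundamental form $\beta$ are the tangential tensors defined by

$$
X^a\nabla_a n_{b\alpha}=X^a(\mathrm{II}_{ab\alpha}+\beta_{a\gamma\alpha}n_{b\gamma}),\qquad X\in T\Lambda. \tag{1.1}
$$

The form $\beta$ is skew in its Greek indices. We write $H_\alpha=\frac1{d-k}\mathrm{II}^a{}_{a\alpha}$ for the mean curvature and $\mathring{\mathrm{II}}$ for the trace-free part of $\mathrm{II}$.

An *aligned defining map* is a smooth $\mathbb R^k$-valued function $t$ with $t_\alpha=0$ and $\nabla t_\alpha=n_\alpha$ along $\Lambda$. Its *Gram matrix* is $G_{\alpha\beta}[t]=g(\nabla t_\alpha,\nabla t_\beta)$. The symbol $\mathcal O(s^m)$ stands for a smooth function whose derivatives of order less than $m$ vanish along $\Lambda$, and $\stackrel{\Lambda}{=}$ denotes equality along $\Lambda$.

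## 2 Window tensors and Fermi coordinates

### 2.1 Generalized window tensors

Let $V=\mathbb R^k$ and $m\ge1$. We identify $F\in\odot^2V\otimes\odot^mV$ with the symmetric matrix of polynomials

$$
F_{\alpha\beta}(x)=F_{\alpha\beta\gamma_1\cdots\gamma_m}x_{\gamma_1}\cdots x_{\gamma_m}.
$$

Likewise, $V\otimes\odot^{m}V$ is the space of homogeneous polynomial maps $V\to V$ of degree $m$.

Let $V_\lambda$ be the irreducible $\mathrm{GL}(V)$-module whose Young diagram has row lengths $\lambda$. It is understood to be zero if the diagram has more than $k$ rows, and we set $V_{(1,2)}=0$. Pieri's rule [6, Section 6.1] gives the multiplicity-free decompositions

$$
\odot^2V\otimes\odot^mV\cong V_{(m+2)}\oplus V_{(m+1,1)}\oplus V_{(m,2)},\qquad
V\otimes\odot^{m+1}V\cong V_{(m+2)}\oplus V_{(m+1,1)}. \tag{2.1}
$$

The elements of the summand $V_{(m,2)}$ are the *(generalized) window tensors*. The next lemma serves both to recognize them and to prove uniqueness.

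**Lemma 2.1.** *Let $u\colon V\to V$ be a homogeneous polynomial map of degree $m\ge2$. If $(\partial_\alpha u_\beta+\partial_\beta u_\alpha)x_\beta=0$, then $u=0$.*

*Proof.* Put $\phi=x_\beta u_\beta$. By Euler's identity, the hypothesis reads $\partial_\alpha\phi+(m-1)u_\alpha=0$. Contracting with $x_\alpha$ gives $2m\phi=0$. Hence $\phi=0$, and so $u=0$. ∎

**Lemma 2.2.** *A tensor $F\in\odot^2V\otimes\odot^mV$ is a window tensor if and only if $F_{\alpha\beta}(x)x_\beta=0$ for all $x$. For $m=1$, this condition forces $F=0$.*

*Proof.* The map $\mu\colon F\mapsto F_{\alpha\beta}(x)x_\beta$ symmetrizes the last $m+1$ indices, so it is an equivariant map between the two spaces in (2.1). By Lemma 2.1, the endomorphism $u\mapsto\mu(\partial_{(\alpha}u_{\beta)})$ of $V\otimes\odot^{m+1}V$ is injective, hence surjective. Thus $\mu$ is surjective, and (2.1) shows that its kernel is $V_{(m,2)}$. ∎

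### 2.2 Fermi coordinates

By the tubular neighborhood theorem, the map

$$
\Psi(p,x)=\exp_p\bigl(x_\alpha n_\alpha(p)\bigr)
$$

is a diffeomorphism from a neighborhood of $\Lambda\times\{0\}$ in $\Lambda\times V$, star-shaped in $x$, onto a neighborhood $U$ of $\Lambda$. Write its inverse as $(\pi,s)$. From now on $s$ always denotes this map, which we call the *Fermi map*.

Let $\partial_\alpha$ denote differentiation with respect to $s_\alpha$ at fixed $\pi$, and let $E=s_\alpha\partial_\alpha$. Along $\Lambda$, we have $\partial_\alpha=n_\alpha$ and $\mathrm ds_\alpha$ annihilates $T\Lambda$, so $s$ is aligned. Every smooth function on $U$ has a Taylor series in $s$ whose coefficients are functions on $\Lambda$. We regard these as functions on $U$ by pulling back along $\pi$.

We need the Gauss lemma for submanifolds [10], and include its usual proof.

**Lemma 2.3.** *On $U$ we have $s_\beta\nabla s_\beta=E$.*

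*Proof.* Represent an arbitrary vector $X\in TU$ as the velocity of a curve $\varepsilon\mapsto\Psi(p(\varepsilon),x(\varepsilon))$, and set $c(\tau,\varepsilon)=\Psi(p(\varepsilon),\tau x(\varepsilon))$. Each $c(\cdot,\varepsilon)$ is a geodesic of speed $|x(\varepsilon)|$, so

$$
\partial_\tau\, g(\partial_\tau c,\partial_\varepsilon c)=g(\partial_\tau c,\nabla_\varepsilon\partial_\tau c)=\tfrac12\partial_\varepsilon|x|^2=x_\beta x_\beta'.
$$

At $\tau=0$, the vector $\partial_\tau c$ is normal to $\Lambda$ and $\partial_\varepsilon c$ is tangent to it. Integrating over $0\le\tau\le1$ therefore gives $g(E,X)=s_\beta\,\mathrm ds_\beta(X)$. ∎

## 3 Canonical defining maps for Riemannian submanifold embeddings

### 3.1 All orders

We say that an aligned defining map $t$ *has a window expansion* if there are smooth functions $F^{(m)}$ near $\Lambda$, with values in $V_{(m,2)}$, such that

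$$
G_{\alpha\beta}[t]=\delta_{\alpha\beta}+F^{(2)}_{\alpha\beta\gamma_1\gamma_2}t_{\gamma_1}t_{\gamma_2}+F^{(3)}_{\alpha\beta\gamma_1\gamma_2\gamma_3}t_{\gamma_1}t_{\gamma_2}t_{\gamma_3}+\cdots. \tag{3.1}
$$

This means that truncating after $F^{(m)}$ leaves an error $\mathcal O(s^{m+1})$ for every $m$. The coefficients are allowed to vary in the normal directions.

To compare defining maps, let $u=\mathcal O(s^m)$ with $m\ge2$. Since $\nabla s_\alpha=\partial_\alpha+\mathcal O(s)$ and $\mathrm du=\mathcal O(s^{m-1})$, we have

$$
G_{\alpha\beta}[s+u]-G_{\alpha\beta}[s]=\partial_\alpha u_\beta+\partial_\beta u_\alpha+\mathcal O(s^m). \tag{3.2}
$$

We can now prove [3, Theorem 3.1], in the following more explicit form.

**Theorem 3.1.** *Let $s$ be the Fermi map of a parallelized embedding $\Lambda^{d-k}\hookrightarrow(M^d,g)$.*

1. *The map $s$ has a window expansion, with coefficients given canonically on all of $U$ by*
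$$
F^{(m)}_{\alpha\beta\gamma_1\cdots\gamma_m}=\frac1{m!}\,\pi^*\Bigl(\partial_{\gamma_1}\cdots\partial_{\gamma_m}G_{\alpha\beta}[s]\big|_\Lambda\Bigr). \tag{3.3}
$$
*These are the only coefficients for $s$ that satisfy $EF^{(m)}=0$ for all $m$.*

2. *Every aligned defining map with a window expansion agrees with $s$ to infinite order along $\Lambda$.*

*Proof.* Applying both sides of Lemma 2.3 to the function $s_\alpha$ gives

$$
\bigl(G_{\alpha\beta}[s]-\delta_{\alpha\beta}\bigr)s_\beta=0. \tag{3.4}
$$

The Taylor series of $G[s]-\delta$ is $\sum_{m\ge1}F^{(m)}(s)$, with $F^{(m)}$ as in (3.3). The part of (3.4) of degree $m+1$ is $F^{(m)}_{\alpha\beta}(x)x_\beta=0$. By Lemma 2.2, $F^{(1)}=0$ and every other $F^{(m)}$ is a window tensor. A smooth function killed by $E$ is constant along the normal geodesics, so it is pulled back from $\Lambda$. Coefficients killed by $E$ must therefore be the Taylor coefficients. This proves (1).

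Now let $t=s+u$ have a window expansion. Lemma 2.2, applied at each point, gives $(G_{\alpha\beta}[t]-\delta_{\alpha\beta})t_\beta=\mathcal O(s^\infty)$. Suppose that $u=\mathcal O(s^m)$ with $m\geq 2$; alignment gives this for $m=2$. By (3.4) and (3.2),

$$
\begin{aligned}
\bigl(G_{\alpha\beta}[t]-\delta_{\alpha\beta}\bigr)t_\beta
&=\bigl(G_{\alpha\beta}[t]-G_{\alpha\beta}[s]\bigr)s_\beta+\bigl(G_{\alpha\beta}[t]-\delta_{\alpha\beta}\bigr)u_\beta\\
&=(\partial_\alpha u_\beta+\partial_\beta u_\alpha)s_\beta+\mathcal O(s^{m+1}).
\end{aligned}
$$

By Lemma 2.1, the Taylor term of $u$ of degree $m$ vanishes at every point of $\Lambda$. Hence $u=\mathcal O(s^{m+1})$, and (2) follows by induction. ∎

**Remark 3.2.** The proof of (2) involves only jets, so it applies equally to formal power series $t$.

Some normalization is needed to single out the coefficients, because for $k\ge2$ the expansion (3.1) alone does not do so. Indeed, for $C\in V_{(2,2)}$, the term $s_1C_{\alpha\beta}(s)$ can be assigned either to $F^{(2)}$ or to $F^{(3)}$. The normalization in (1) involves no choice, since $E=s_\beta\nabla s_\beta$ is determined by the defining map. The restriction $F^{(2)}|_\Lambda$ is the same for every normalization.

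### 3.2 Second order

The main theorem is now proved. We next compute the first obstruction, which is also the input for the conformal case. For a function $f$ and a normal vector $v=x_\alpha n_\alpha(p)$, differentiation along the geodesic with initial velocity $v$ gives

$$
(\nabla^jf)(v,\dots,v)=\frac{\mathrm d^j}{\mathrm d\tau^j}\Big|_{\tau=0}f\bigl(\Psi(p,\tau x)\bigr). \tag{3.5}
$$

For $f=s_\alpha$ and $j\ge2$, the right side vanishes. In particular, the Hessian of $s_\alpha$ vanishes on pairs of normal vectors. Its other components are given by (1.1) and symmetry, so

$$
\nabla_a\nabla_bs_\alpha\stackrel{\Lambda}{=}\mathrm{II}_{ab\alpha}+\beta_{a\gamma\alpha}n_{b\gamma}+n_{a\gamma}\beta_{b\gamma\alpha}. \tag{3.6}
$$

**Proposition 3.3.** *The Fermi map satisfies*

$$
F^{(2)}_{\alpha\beta}(x)\stackrel{\Lambda}{=}\Bigl(\beta_{a\gamma\alpha}\beta^a{}_{\rho\beta}+\tfrac13R_{\gamma\alpha\rho\beta}\Bigr)x_\gamma x_\rho. \tag{3.7}
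$$

*Proof.* Write $B_\alpha=\nabla^3s_\alpha$, which is symmetric in its last two arguments. Polarizing $B_\alpha(v,v,v)=0$ and using the Ricci identity give, respectively,

$$
2B_\alpha(v,v,n_\beta)+B_\alpha(n_\beta,v,v)=0,\qquad
B_\alpha(v,v,n_\beta)-B_\alpha(n_\beta,v,v)=R_{\gamma\beta\rho\alpha}x_\gamma x_\rho.
$$

Thus $B_\alpha(v,v,n_\beta)=\frac13R_{\gamma\alpha\rho\beta}x_\gamma x_\rho$. By (3.5) and the Leibniz rule,

$$
2F^{(2)}_{\alpha\beta}(x)=2g(\nabla_v\nabla s_\alpha,\nabla_v\nabla s_\beta)+B_\alpha(v,v,n_\beta)+B_\beta(v,v,n_\alpha).
$$

Substituting (3.6) completes the proof. ∎

This agrees with the obstruction in [3, Section 3.2]. The flat case [3, Corollary 3.5] also follows directly.

**Corollary 3.4.** *Suppose that $g$ and the normal connection are flat. Then locally there is a defining map with $G=\delta$. It is formally unique up to a constant orthogonal matrix.*

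*Proof.* Work in Euclidean space with a parallel normal frame, so that $\Psi(p,x)=p+x_\alpha n_\alpha(p)$ and $\beta=0$. The vectors $\partial_\alpha=n_\alpha(p)$ are orthonormal, and the derivatives of $\Psi$ with respect to $p$ lie in $T_p\Lambda$. Hence $\nabla s_\alpha=\partial_\alpha$ and $G[s]=\delta$.

Conversely, by Theorem 3.1, a defining map with $G=\delta+\mathcal O(s^\infty)$ is formally the Fermi map of the frame given by its gradients. The double trace of (3.7) then gives $|\beta|^2=0$. So that frame is also parallel, and two parallel orthonormal frames differ locally by a constant orthogonal matrix. ∎

## 4 Defining densities for conformal submanifold embeddings

Now let $M$ carry a conformal class $\boldsymbol c$. Under $g\mapsto\Omega^2g$, a parallelization rescales by $\Omega^{-1}$, and a density $\sigma$ of weight one rescales by $\Omega$. An *aligned defining density* is a $k$-tuple of such densities that is an aligned defining map in one, and hence every, metric of $\boldsymbol c$. Its *conformal Gram matrix* is

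$$
\boldsymbol G_{\alpha\beta}[\sigma]=G_{\alpha\beta}[\sigma]-\tfrac2d\,\sigma_{(\alpha}(\Delta+J)\sigma_{\beta)}.
$$

This is independent of $g\in\boldsymbol c$, since it is the polarization of the standard conformal invariant $|\mathrm d\sigma|^2-\frac2d\sigma(\Delta+J)\sigma$; see [2, 7]. We call $\sigma$ *associated* if it is aligned and

$$
\boldsymbol G_{\alpha\beta}[\sigma]=\delta_{\alpha\beta}+F^{(2)}_{\alpha\beta\gamma_1\gamma_2}\sigma_{\gamma_1}\sigma_{\gamma_2}+\mathcal O(s^3) \tag{4.1}
$$

with $F^{(2)}$ window-valued. In this section $F^{(2)}$ always refers to (4.1).

Along $\Lambda$, define

$$
\Phi_{\alpha\beta}(x)=\Bigl(\beta_{a\gamma\alpha}\beta^a{}_{\rho\beta}+\tfrac13W_{\gamma\alpha\rho\beta}\Bigr)x_\gamma x_\rho
$$

and the symmetric matrices

$$
\mathring{\mathrm{II}}{}^2_{\alpha\beta}=\mathring{\mathrm{II}}_{ab\alpha}\mathring{\mathrm{II}}{}^{ab}{}_\beta,\qquad
b_{\alpha\beta}=\beta_{a\gamma\alpha}\beta^a{}_{\gamma\beta},\qquad
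w_{\alpha\beta}=W_{\gamma\alpha\gamma\beta},\qquad
S=\mathring{\mathrm{II}}{}^2+b-\tfrac13w.
$$

By Lemma 2.2, $\Phi$ is a window tensor.

The tensors $\beta_{a\alpha\beta}$, $\mathring{\mathrm{II}}_{ab\alpha}$ and $W_{abcd}$ rescale by $1$, $\Omega$ and $\Omega^2$. So all the quantities just defined rescale by $\Omega^{-2}$, as does $F^{(2)}|_\Lambda$, and we may compute in any convenient metric. We choose $g$ so that

$$
H_\alpha=0,\qquad P_{\alpha\beta}\stackrel{\Lambda}{=}0. \tag{4.2}
$$

This takes two rescalings $g\mapsto e^{2\omega}g$. When $\omega|_\Lambda=0$, the mean curvature changes by $n_\alpha(\omega)$, so $\omega=-H_\alpha s_\alpha$ achieves the first condition. When also $\mathrm d\omega\stackrel{\Lambda}{=}0$, the Schouten tensor changes along $\Lambda$ by $-\nabla^2\omega$. So $\omega=\frac12P_{\alpha\beta}s_\alpha s_\beta$, computed in the new metric, achieves the second condition and preserves the first.

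From here on, $s$ is the Fermi map of a metric satisfying (4.2). Along $\Lambda$ we then have $R_{\gamma\alpha\rho\beta}=W_{\gamma\alpha\rho\beta}$ and $\mathrm{Ric}_{\alpha\beta}=J\delta_{\alpha\beta}$. In particular, $G[s]=\delta+\Phi(s)+\mathcal O(s^3)$.

Put $\Delta_0=\partial_\gamma\partial_\gamma$. In Fermi coordinates, $\Delta$ equals $G_{\alpha\beta}[s]\partial_\alpha\partial_\beta$ plus terms with at most one $s$-derivative. Hence $\Delta u=\Delta_0u+\mathcal O(s^{m-1})$ whenever $u=\mathcal O(s^m)$ with $m\ge2$. Together with (3.2), this gives

$$
\boldsymbol G_{\alpha\beta}[s+u]-\boldsymbol G_{\alpha\beta}[s]=2\partial_{(\alpha}u_{\beta)}-\tfrac2d\,s_{(\alpha}\Delta_0u_{\beta)}+\mathcal O(s^m). \tag{4.3}
$$

**Lemma 4.1.** *There is a matrix-valued function $T$ on $\Lambda$, with symmetric part $S$, such that*

$$
\boldsymbol G_{\alpha\beta}[s]=\delta_{\alpha\beta}+\Phi_{\alpha\beta}(s)+\tfrac2d\,s_{(\alpha}(Ts)_{\beta)}+\mathcal O(s^3).
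$$

*Proof.* The trace of (3.6) gives $\Delta s_\alpha\stackrel{\Lambda}{=}(d-k)H_\alpha=0$. So $(\Delta+J)s=-Ts+\mathcal O(s^2)$ for some matrix $T$, which gives the expansion. The polarized Bochner formula reads

$$
\tfrac12\Delta G_{\alpha\beta}[s]\stackrel{\Lambda}{=}\langle\nabla^2s_\alpha,\nabla^2s_\beta\rangle+\partial_{(\alpha}\Delta s_{\beta)}+\mathrm{Ric}_{\alpha\beta}.
$$

The left side is $\frac12\Delta_0\Phi=b+\frac13w$. By (3.6), the first term on the right is $\mathring{\mathrm{II}}{}^2+2b$. The last two terms sum to $-T_{(\alpha\beta)}$. Hence $T_{(\alpha\beta)}=S_{\alpha\beta}$. ∎

### 4.1 First order

Write an aligned defining density as $\sigma=s+u(s)+\mathcal O(s^3)$, where $u$ is homogeneous quadratic with coefficients on $\Lambda$. The vector $v=-\frac1d\Delta_0u$ does not depend on $x$. By Lemma 4.1 and (4.3), the linear Taylor term of $\boldsymbol G[\sigma]$ is

$$
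2\partial_{(\alpha}u_{\beta)}+2x_{(\alpha}v_{\beta)}=2\partial_{(\alpha}\bigl(u+\tfrac12|x|^2v\bigr)_{\beta)}.
$$

If this vanishes, Lemma 2.1 gives $u=-\frac12|x|^2v$. Applying $\Delta_0$ yields $(d-k)v=0$, so $u=0$. Therefore $\boldsymbol G[\sigma]=\delta+\mathcal O(s^2)$ if and only if $\sigma=s+\mathcal O(s^3)$.

### 4.2 Second order

We may now write $\sigma=s+u(s)+\mathcal O(s^4)$ with $u$ homogeneous cubic. Define a symmetric matrix $Q$ and a skew matrix $A$ by

$$
Tx-\Delta_0u=d\,(3Q+A)x. \tag{4.4}
$$

By Lemma 4.1 and (4.3), the quadratic Taylor term of $\boldsymbol G[\sigma]$ is

$$
\Phi_{\alpha\beta}(x)+2\partial_{(\alpha}u_{\beta)}+2x_{(\alpha}\bigl((3Q+A)x\bigr)_{\beta)}. \tag{4.5}
$$

For any symmetric $Q$ and skew $A$, put

$$
u^{Q,A}=-\tfrac12\bigl(|x|^2(Q+A)x+(x\cdot Qx)\,x\bigr),\qquad
K^Q_{\alpha\beta}(x)=|x|^2Q_{\alpha\beta}+(x\cdot Qx)\,\delta_{\alpha\beta}-2x_{(\alpha}(Qx)_{\beta)}.
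$$

Since $K^Q_{\alpha\beta}(x)x_\beta=0$, the tensor $K^Q$ is a window tensor. Differentiation gives

$$
\begin{aligned}
2\partial_{(\alpha}u^{Q,A}_{\beta)}&=-K^Q_{\alpha\beta}(x)-2x_{(\alpha}\bigl((3Q+A)x\bigr)_{\beta)},\\
\Delta_0u^{Q,A}&=-\bigl((k+4)Q+(\operatorname{tr}Q)\,\mathrm{Id}+(k+2)A\bigr)x.
\end{aligned} \tag{4.6}
$$

By the first identity, (4.5) equals $\Phi-K^Q+2\partial_{(\alpha}(u-u^{Q,A})_{\beta)}$. By Lemmas 2.2 and 2.1, this is a window tensor if and only if $u=u^{Q,A}$.

Thus $\sigma$ is associated exactly when $u=u^{Q,A}$ for a pair $(Q,A)$ such that $u^{Q,A}$ satisfies (4.4). By the second identity in (4.6), this condition is the matrix equation

$$
(3d-k-4)\,Q-(\operatorname{tr}Q)\,\mathrm{Id}+(d-k-2)\,A=T. \tag{4.7}
$$

Solving it gives the conformal theorem.

**Theorem 4.2.** *Let $\Lambda^{d-k}\hookrightarrow(M^d,\boldsymbol c)$ be parallelized, and assume $k\ne d-2$. Then associated defining densities exist, and any two agree modulo $\mathcal O(s^4)$. In every metric of $\boldsymbol c$,*

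$$
F^{(2)}\stackrel{\Lambda}{=}\Phi-K^Q,\qquad Q=\frac{S_\circ}{3d-k-4}+\frac{\operatorname{tr}S}{k(3d-2k-4)}\,\mathrm{Id}.
$$

*In particular, $F^{(2)}|_\Lambda$ and $\Phi$ have the same totally trace-free part, and*

$$
F^{(2)}_{\rho\rho(\alpha\beta)_\circ}\stackrel{\Lambda}{=}\frac{\bigl[-(k-2)\mathring{\mathrm{II}}{}^2+(3d-2k-2)\,b+(d-2)\,w\bigr]_{(\alpha\beta)_\circ}}{3d-k-4}, \tag{4.8}
$$

$$
F^{(2)}_{\alpha\alpha\beta\beta}\stackrel{\Lambda}{=}\frac{-2(k-1)\mathring{\mathrm{II}}{}^2_{\alpha\alpha}+(3d-4k-2)\,b_{\alpha\alpha}+(d-2)\,w_{\alpha\alpha}}{3d-2k-4}. \tag{4.9}
$$

*Proof.* The skew part, the symmetric trace-free part and the trace of (4.7) determine $A$, $Q_\circ$ and $\operatorname{tr}Q$, with coefficients $d-k-2$, $3d-k-4$ and $3d-2k-4$ respectively. The first is nonzero by hypothesis. The other two are at least $d-2>0$, because $k\le d-1$. So (4.7) has exactly one solution, which is smooth on $\Lambda$, and Lemma 4.1 gives the stated $Q$. The associated densities are therefore precisely $\sigma=s+u^{Q,A}(s)+\mathcal O(s^4)$, and for these (4.5) equals $\Phi-K^Q$.

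Every term of $K^Q$, written as a four-index tensor, contains a Kronecker delta. So $K^Q$ has no totally trace-free part. Finally,

$$
F^{(2)}_{\rho\rho\alpha\beta}\stackrel{\Lambda}{=}b_{\alpha\beta}+\tfrac13w_{\alpha\beta}-(k-2)Q_{\alpha\beta}-(\operatorname{tr}Q)\,\delta_{\alpha\beta},
$$

and substituting for $Q$ gives (4.8) and (4.9). ∎

When $k=d-2$, the matrix $A$ drops out of (4.7). The skew part of $T$ is then an obstruction and $A$ is free, which accounts for the exceptional behavior of surfaces observed in [3].

**Remark 4.3.** In [3, Theorem 6.2], equation (4.1) is displayed without a remainder. One obtains that form by absorbing the remainder into $F^{(2)}$, after which the window condition holds along $\Lambda$. The statement has to be read in this way. For $k=1$ all window tensors vanish, so imposing the condition off $\Lambda$ would require $\boldsymbol G=1$ exactly, and this equation generally has no smooth solution [1, 7].

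**Remark 4.4.** The two trace formulas printed in [3, Theorem 6.2] are $\frac12$ times (4.8) and $3$ times (4.9). The following example confirms the normalizations given here.

Let $\Lambda$ be the $y$-axis in Euclidean $\mathbb R^4$, with coordinates $(y,z_1,z_2,z_3)$. Take the rotating frame whose Fermi map is $s_1+\mathrm is_2=e^{\mathrm iy}(z_1+\mathrm iz_2)$, $s_3=z_3$. Then $b=\operatorname{diag}(1,1,0)$, $\Delta s=-bs$, and $G_{\alpha\beta}[s]=\delta_{\alpha\beta}+\xi_\alpha\xi_\beta$ with $\xi=(-s_2,s_1,0)$. For $Q=\frac15\operatorname{diag}(2,2,1)$ and $\sigma=s+u^{Q,0}(s)$, direct differentiation gives $\Delta\sigma=-12Qs+\mathcal O(s^2)$ and

$$
\boldsymbol G_{\alpha\beta}[\sigma]=\delta_{\alpha\beta}+\xi_\alpha\xi_\beta-K^Q_{\alpha\beta}(s)+\mathcal O(s^3).
$$

So $\sigma$ is associated, and $F^{(2)}_{\rho\rho\alpha\beta}=-\frac25\operatorname{diag}(1,1,3)$. This matrix has trace-free part $\frac45b_\circ$ and trace $-2$, in agreement with (4.8) and (4.9). The printed formulas would give $\frac25b_\circ$ and $-6$.

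## 5 The symmetric extension problem

We close by returning to the Riemannian setting, where Fermi coordinates also give the extension theorem [3, Theorem 8.7] directly.

**Proposition 5.1.** *Let $f$ be a smooth extension of $\bar f\in C^\infty\Lambda$, and let $m\ge1$. Then*

$$
n^{a_1}_{(\alpha_1}\cdots n^{a_j}_{\alpha_j)}\nabla_{a_1}\cdots\nabla_{a_j}f\stackrel{\Lambda}{=}0\qquad\text{for }1\le j\le m
$$

*if and only if $f=\pi^*\bar f+\mathcal O(s^{m+1})$.*

*Proof.* By polarization and (3.5), the $j$-th condition says that the Taylor term of $f$ of degree $j$ vanishes. ∎

In particular, each coefficient (3.3) is the symmetric extension, in the sense of [3], of its restriction to $\Lambda$.
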